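# Smooth convergence away from a singular set: a counterexample, and a short proof of the corrected theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Lakzian's paper arXiv:1210.0957 concerns metrics with a lower Ricci bound that converge smoothly off an $\mathcal H^{n-1}$-null set. It asserts that, under diameter, area and volume bounds, they converge in the Gromov–Hausdorff sense to the completion of the smooth limit. We show that this is false as printed, even for flat tori and a single singular point. We then give a one-page proof of the corrected theorem from volume comparison alone. Our added hypothesis is weaker than the one in the Lakzian–Sormani erratum, and the orientation, area and volume hypotheses are not needed. We also prove the corrected intrinsic flat theorem, without its area and diameter hypotheses.

## 1. Introduction

**Setting.** Throughout, $M$ is a closed connected $n$-manifold with $n\ge2$. The set $S\subset M$ is closed, and $U=M\setminus S$ is nonempty and connected. Smooth metrics $g_i$ on $M$ converge, uniformly on compact subsets of $U$, to a Riemannian metric $g_\infty$ on $U$.

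Write $d_i$, $B_i$, $\mu_i$ for the distance, open balls and volume of $(M,g_i)$. Write $d_\infty$, $B_\infty$, $\mu_\infty$ for those of $(U,g_\infty)$, so that $d_\infty$ uses only curves in $U$. Let $N$ be the metric completion of $(U,d_\infty)$. The *settled completion* $N'$ is the set of points of $N$ at which $\mu_\infty$ has positive lower $n$-density.

**Lakzian's statement.** In [L] it is also assumed that $M$ is oriented, that the convergence is smooth, and that $\mathcal H^{n-1}(S)=0$. As in the proof there, this measure is computed in a smooth metric on $M$. Finally, $U$ is assumed to be exhausted by connected open sets $W_j\Subset W_{j+1}$ with
$$\operatorname{area}_{g_i}(\partial W_j)\le A_0,\qquad \mu_i(M\setminus W_j)\le V_j\to0. \tag{E}$$
The main theorem has two forms.

**(GH)** [L, Theorem 1.3]. If, for some constants $\kappa,D>0$,
$$\operatorname{Ric}_{g_i}\ge-(n-1)\kappa\, g_i,\qquad \operatorname{diam}(M,d_i)\le D, \tag{R}$$
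then $(M,d_i)\to N$ in the Gromov–Hausdorff sense.

**(IF)** [L, Theorem 1.2]. If $\operatorname{diam}_{d_i}W_j\le D$ for all $i\ge j$, then $(M,g_i)\to N'$ in the intrinsic flat sense.

### Previous results

Lakzian and Sormani [LS] had stated both results for $S$ a submanifold of codimension two. Brian Allen later found a counterexample to their curvature-free statement, and hence to (IF). He traced the error to an interchange of limits in [LS, Theorem 5.2], on which [L] relies. The corrected version of [LS] proves both results in the submanifold case under the added hypothesis of *uniform convergence from below*:
$$g_i\ge(1-\delta_i)^2g_\infty\ \text{ on }U,\qquad \delta_i\to0. \tag{B}$$
It also notes that [L] needs revision. I know of no published corrected proof for general null sets $S$, and of no earlier counterexample satisfying (R).

In special geometries, the Gromov–Hausdorff limit has been identified with the completion by other methods. Rong and Zhang [RZ] treat Calabi–Yau degenerations using Cheeger–Colding theory [CC]. Datar [D, §3] treats conical Kähler metrics using a comparison lemma of Gromov [G]. Without curvature bounds, Allen, Perales and Sormani [APS] deduce intrinsic flat convergence from (B), a diameter bound and volume convergence, when $g_\infty$ is smooth on all of $M$.

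### New results

The printed statement cannot be proved, because it is false.

**Theorem 1.** *For every $n\ge2$ there is a sequence satisfying all the hypotheses of (GH) and (IF) for which both conclusions fail. In it, $S$ is a point and all the $(M,g_i)$ are isometric to one flat torus.*

The defect is that $S$ can be null for every $g_i$ and still open up into a hypersurface in the limit. Either hypothesis of the next theorem prevents this.

**Theorem 2.** *Assume (R) and one of the following:*

*(a) $\mathcal H^{n-1}(S)=0$, and $g_\infty\le h$ on $U$ for some smooth metric $h$ on $M$;*

*(b) $\mathcal H^{n-1}(N\setminus U)=0$, computed in the metric of $N$.*

*Then $N$ is compact and $(M,d_i)\to N$ in the Gromov–Hausdorff sense. Moreover, $d_i\to d_\infty$ pointwise on $U\times U$, and $\mu_i(M)\to\mu_\infty(U)$.*

Hypothesis (B) gives $g_\infty\le 4g_i$ for large $i$. So case (a) contains (GH) as corrected in the erratum, for arbitrary null sets $S$. Case (b) says that (GH) holds with no added hypothesis if the singular set is measured in the limit metric. Neither case uses (E), an orientation, or convergence of derivatives.

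**Theorem 3.** *Suppose that $M$ is oriented, $\mathcal H^{n-1}(S)=0$, (B) holds, and $\mu_i(M)\to\mu_\infty(U)$. Then $(M,g_i)\to N'$ in the intrinsic flat sense.*

One always has $\liminf\mu_i(M)\ge\mu_\infty(U)$, and (E) gives $\limsup\mu_i(M)\le\mu_\infty(U)+V_j$ for every $j$. So Theorem 3 contains the corrected (IF), and drops its area and diameter bounds.

### What is simpler

The route to (GH) in [L] and [LS] has five stages:

1. variations of geodesics that avoid $S$;
2. uniformly well embedded exhaustions;
3. hemispherical embeddings;
4. an intrinsic flat limit;
5. a comparison of that limit with a Gromov–Hausdorff limit.

Section 2, the complete proof of Theorem 2(a), replaces all five by one cutoff function and one integration in polar coordinates. It uses no currents, no precompactness theorem and no theory of limit spaces.

The closest earlier argument is Datar's, and I take the use of Gromov's lemma from there; see also [CC, §3]. In [D], the lemma controls distances through limits of geodesics. Density is obtained separately, from volume convergence and a model of the metric near $S$. Here a single estimate gives distances, density, volume convergence and compactness of $N$, and no limits of geodesics are taken.

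No result of [L] or [LS] is used below.

## 2. Proof of Theorem 2(a)

Rescale so that $\kappa=1$. Write $\langle t\rangle=\min(1,\max(0,t))$.

### Consequences of local convergence

On a compact subset of $U$, lengths and volumes for $g_i$ and $g_\infty$ agree up to a factor $1+o(1)$. Applying this to a nearly shortest curve gives
$$\limsup_i d_i(x,y)\le d_\infty(x,y)\qquad(x,y\in U). \tag{1}$$
If $r$ is so small that the closed $d_\infty$-ball of radius $2r$ about $x$ is compact in $U$, then
$$B_\infty(x,r/2)\subset B_i(x,r)\subset B_\infty(x,2r)\qquad\text{for large } i. \tag{2}$$
For the second inclusion, compare the two lengths of a curve up to its first exit from $B_\infty(x,2r)$.

Covering a compact set by finitely many such balls gives:

**(3)** For compact $K\subset U$ and $\varepsilon>0$, there are a finite set $F\subset U$ and an index $i_0$ such that each $y\in K$ has a point $y'\in F$ with $d_i(y,y')<\varepsilon$ for all $i_0\le i\le\infty$.

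### A cutoff function

We use hypothesis (a) only through the following property, known as 1-parabolicity.

**(P)** For every compact $L\subset U$ and $\eta>0$, there is a compactly supported Lipschitz function $\chi:U\to[0,1]$ with $\chi=1$ on $L$ and $\int_U|\nabla\chi|_{g_\infty}\,d\mu_\infty<\eta$.

**Lemma 4.** *Hypothesis (a) implies (P), with no assumption on curvature.*

*Proof.* Given $\tau>0$, cover the compact set $S$ by finitely many $h$-balls $B_h(p_k,r_k)$ with $p_k\in S$ and $\sum r_k^{n-1}<\tau$. Put
$$\chi=\min_k\big\langle d_h(p_k,\cdot)/r_k-1\big\rangle,$$
or $\chi=1$ if $S$ is empty. This function vanishes near $S$, and it equals $1$ on $L$ when $\tau$ is small. Also
$$\int|\nabla\chi|_h\,d\mu_h\le\sum_k r_k^{-1}\mu_h\big(B_h(p_k,2r_k)\big)\le C_h\tau .$$

It remains to check that $|\nabla\chi|_{g_\infty}d\mu_\infty\le|\nabla\chi|_h\,d\mu_h$. At a point, choose an $h$-orthonormal basis in which $g_\infty=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$, so that every $\lambda_l\le1$. The density of the left side with respect to $\mu_h$ is
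$$\Big(\sum_k(\partial_k\chi)^2\prod_{l\ne k}\lambda_l\Big)^{1/2}\le|\nabla\chi|_h. \qquad\blacksquare$$

### Few geodesics cross the cutoff

We recall the Bishop–Gromov theorem [Pe, §7.1]. Let $X$ be a closed connected Riemannian $n$-manifold with $\operatorname{Ric}\ge-(n-1)$ and diameter at most $D$. For a unit vector $\theta\in T_xX$, put $\gamma_\theta(t)=\exp_x(t\theta)$, and let $c(\theta)\le D$ be the cut time. Off the cut locus, which is null, the volume element is $J(t,\theta)\,dt\,d\theta$.

The theorem says that $J(t,\theta)/\sinh^{n-1}t$ is nonincreasing on $(0,c(\theta))$. Consequently, if $v(r)$ is the volume of a hyperbolic $r$-ball,
$$\operatorname{vol}B(x,r)\le v(r),\qquad \operatorname{vol}B(x,r)\ge\frac{v(r)}{v(D)}\operatorname{vol}X\quad\text{if } r\le D. \tag{4}$$

The next lemma is Gromov's, with a function in place of a hypersurface.

**Lemma 5.** *Let $\chi$ be a Lipschitz function on such an $X$, equal to $1$ on $B(x,r)$. Let $G$ be the closed set of points joined to $x$ by a minimizing geodesic contained in $\operatorname{supp}\chi$. Then*
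$$\operatorname{vol}(X\setminus G)\le D\Lambda\int_X|\nabla\chi|,\qquad \Lambda=\Big(\frac{\sinh D}{\sinh r}\Big)^{n-1}.$$

*Proof.* Suppose $t<c(\theta)$ and $\gamma_\theta(t)\notin G$. Then $\chi\circ\gamma_\theta$ takes both values $1$ and $0$ on $[r,t]$. Also $J(t,\theta)\le\Lambda J(s,\theta)$ for $s\in[r,t]$. Hence, for almost every $\theta$ and all such $t$,
$$J(t,\theta)\le\int_r^t|\nabla\chi|(\gamma_\theta(s))\,J(t,\theta)\,ds\le\Lambda\int_0^{c(\theta)}|\nabla\chi|(\gamma_\theta(s))\,J(s,\theta)\,ds .$$
Integrate over these $t\le D$, and then over $\theta$. $\blacksquare$

### (R) and (P) imply the conclusions of Theorem 2

**Step 1: the main estimate.** Fix $x\in U$ and $\varepsilon>0$. The volumes $\mu_i(M)$ are bounded below, by convergence on $U$. So (4) gives $\nu\in(0,\varepsilon)$ such that every $\varepsilon$-ball in every $(M,g_i)$ has volume at least $\nu$.

Choose $r$ as in (2); this fixes $\Lambda$. By (P), there is a cutoff $\chi$, equal to $1$ on $B_\infty(x,2r)$, with
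$$D\Lambda\int|\nabla\chi|_{g_\infty}\,d\mu_\infty<\nu.$$
Extend $\chi$ by zero to $M$. Since $K=\operatorname{supp}\chi$ is compact in $U$, the same inequality holds for $g_i$ when $i$ is large.

Let $G_i\subset K$ be the set of points joined to $x$ by a $g_i$-minimizing geodesic contained in $K$. By (2) and Lemma 5, for large $i$,
$$\mu_i(M\setminus G_i)<\nu,\quad\text{and so } G_i \text{ meets every ball } B_i(y,\varepsilon),\ y\in M. \tag{5}$$
In particular $\limsup\mu_i(M)\le\mu_\infty(K)+\varepsilon$. Since $\varepsilon$ is arbitrary, the volumes converge.

**Step 2: distances converge.** Let $x,y\in U$, and let $\varepsilon$ be small enough for (2) to hold at $y$ with radius $\varepsilon$. By (5), pick $y_i\in G_i\cap B_i(y,\varepsilon)$. Then $d_\infty(y_i,y)<2\varepsilon$ for large $i$. A $g_i$-minimizing geodesic from $x$ to $y_i$ lies in the fixed compact set $K$, so
$$d_\infty(x,y)\le(1+o(1))\,d_i(x,y_i)+2\varepsilon\le(1+o(1))\big(d_i(x,y)+\varepsilon\big)+2\varepsilon .$$
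Let $i\to\infty$ and then $\varepsilon\to0$. Together with (1), this gives $d_i(x,y)\to d_\infty(x,y)$.

**Step 3: a common finite net.** Given $\varepsilon>0$, take $K$ from Step 1 and $F$ from (3). By (5), $F$ is a $2\varepsilon$-net in $(M,d_i)$ for all large $i$. Since $F$ is finite, Step 2 gives
$$d_\infty(y,F)=\lim_i d_i(y,F)\le2\varepsilon\qquad(y\in U).$$
So $F$ is also a $2\varepsilon$-net in $N$. As $\varepsilon$ is arbitrary, the complete space $N$ is compact. Finally,
$$d_{GH}\big((M,d_i),N\big)\le2\varepsilon+d_{GH}\big((F,d_i),(F,d_\infty)\big)+2\varepsilon=4\varepsilon+o(1).$$
With Lemma 4, this proves Theorem 2(a). $\blacksquare$

## 3. Proof of Theorem 2(b)

This section is not needed for the corrected forms of (GH) and (IF). By Section 2, it suffices to deduce (P) from (R) and (b).

By (1), Fatou's lemma and (4),
$$\mu_\infty(B_\infty(x,r))\le\liminf_i\mu_i(B_i(x,r))\le v(r)\qquad(x\in U).$$
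Likewise $\mu_\infty(U)\le v(D)$. Since $U$ is dense in $N$, balls in $N$ satisfy $\mu_\infty(U\cap B(p,3r))\le v(6r)\le C_nr^n$ for $r\le1$.

Put $\Sigma=N\setminus U$. It is closed, because $U$ is locally compact. For each $m\ge1$, cover $\Sigma$ by balls centred on $\Sigma$ whose radii satisfy $\sum r^{n-1}<2^{-m}$. List all these balls as $B(p_k,r_k)$. Then $\sum r_k^{n-1}\le1$, and each point of $\Sigma$ lies in infinitely many of the balls. On $U$, define
$$\rho=1+\sum_k\frac1{r_k}\big\langle 3-d_\infty(p_k,\cdot)/r_k\big\rangle .$$
The sum is locally finite, since $r_k\to0$ and $p_k\in\Sigma$. So $\rho$ is continuous, and
$$\int_U\rho\,d\mu_\infty\le v(D)+C_n\sum_k r_k^{n-1}<\infty.$$

Fix $x\in U$, and let $u$ be the distance from $x$ in the metric $\rho^2g_\infty$. For all but finitely many $k$ we have $x\notin B(p_k,2r_k)$. For such $k$, the $k$-th term of $\rho$ has integral at least $1$ along any curve from $x$ into $B(p_k,r_k)$. Hence $u(y)\to\infty$ as $y$ tends to any point of $\Sigma$.

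A Cauchy sequence for $\rho^2g_\infty$ converges in $N$, and $u$ is bounded along it. Its limit therefore lies in $U$. So $(U,\rho^2g_\infty)$ is a complete, locally compact length space. By the Hopf–Rinow theorem [BBI, §2.5], its closed balls are compact.

Thus $\chi=\langle2-u/R\rangle$ has compact support, and it equals $1$ on any given compact set when $R$ is large. Since $|\nabla u|_{g_\infty}\le\rho$ almost everywhere,
$$\int|\nabla\chi|_{g_\infty}\,d\mu_\infty\le R^{-1}\int\rho\,d\mu_\infty\longrightarrow0\qquad(R\to\infty).$$
This is (P). $\blacksquare$

## 4. Proof of Theorem 3

We use only the following basic facts about currents [AK, SW].

- Integration over an oriented Riemannian manifold $Y$ of finite volume defines an integer rectifiable current $[\![Y]\!]$ on its completion. Its mass measure is the volume.
- Pushforward by an $\ell$-Lipschitz map commutes with $\partial$ and multiplies $k$-dimensional mass by at most $\ell^k$.
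- The intrinsic flat distance $d_{\mathcal F}$ is the infimum of $\mathbf M(A)+\mathbf M(B)$. The infimum runs over isometric embeddings of the two spaces in a complete metric space, and over integral currents $A,B$ there such that the two image currents differ by $A+\partial B$.

**Distances converge.** Fix $i$, and apply Theorem 2(a) to the constant sequence $g_i,g_i,\dots$. This sequence satisfies (R) because $M$ is compact. The conclusion about distances says that, on $U\times U$, $d_i$ equals the length distance of $(U,g_i)$. So (B) gives $d_i\ge(1-\delta_i)d_\infty$.

By (1), $d_i\to d_\infty$ pointwise. By (3), the convergence is uniform on compact subsets of $U\times U$.

**The limit is an integral current space.** Hypothesis (a) holds, so $\mu_\infty(U)<\infty$ and Lemma 4 gives (P). Let $f,\pi_1,\dots,\pi_{n-1}$ be Lipschitz functions on $N$, with $f$ bounded, and put $\omega=d\pi_1\wedge\dots\wedge d\pi_{n-1}$. For $\chi$ as in (P), Stokes' theorem gives
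$$\int_U\chi\,df\wedge\omega=-\int_U f\,d\chi\wedge\omega .$$
Letting $L$ exhaust $U$ and $\eta\to0$ shows that $\partial[\![U]\!]=0$. Thus $[\![U]\!]$ is an integral current on $N$. Its integral current space is $N'$ by definition.

**The filling.** As in [LS] and [APS], we fill with a cylinder. Here it is just a straight-line homotopy.

Fix a compact connected smooth domain $W\subset U$. Choose $\lambda_i\to0$ with $\lambda_i>\sup_{W\times W}|d_i-d_\infty|$. Extend $d_i$ and $d_\infty$ to $M\sqcup N$ by
$$\operatorname{dist}(a,b)=\min_{w\in W}\big(d_i(a,w)+\lambda_i+d_\infty(w,b)\big)\qquad(a\in M,\ b\in N).$$
The choice of $\lambda_i$ ensures the triangle inequality. Embed this separable metric space isometrically in $\ell^\infty$. We obtain isometric embeddings $\varphi$ of $(M,d_i)$ and $\psi$ of $N$, with $\|\varphi-\psi\|=\lambda_i$ on $W$.

Put $I=[0,\lambda_i]$, give $I\times W$ the length metric of $dt^2+g_\infty$, and define
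$$\Phi(t,w)=(1-t/\lambda_i)\,\varphi(w)+(t/\lambda_i)\,\psi(w).$$
For large $i$, this map is $1$-Lipschitz in $t$ and $2$-Lipschitz in $w$, hence $3$-Lipschitz. The formula for $\partial(I\times W)$ gives
$$\psi_\#[\![U]\!]-\varphi_\#[\![M]\!]=\partial\Phi_\#[\![I\times W]\!]+\Phi_\#[\![I\times\partial W]\!]+\psi_\#[\![U\setminus W]\!]-\varphi_\#[\![M\setminus W]\!].$$
All these currents are integral. Therefore
$$d_{\mathcal F}\big((M,g_i),N'\big)\le3^{n+1}\lambda_i\big(\mu_\infty(W)+\operatorname{area}_{g_\infty}\partial W\big)+\mu_\infty(U\setminus W)+\mu_i(M\setminus W).$$
With $W$ fixed, the right side tends to $2\mu_\infty(U\setminus W)$, by volume convergence. Now let $W$ exhaust $U$. $\blacksquare$

## 5. Proof of Theorem 1

The slit torus appears in [L, Example 5.6], with the slit as singular set. The dependence of smooth limits on charts is noted in [LS]. We combine these ideas by choosing coordinates in which the slit is a single point.

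**The metrics.** Let $M=\mathbb R^n/(8\mathbb Z)^n$ with its flat metric $e$, and let $S=\{0\}$. On $[-4,4]^n$, write $x=(x',x_n)$ and $r=|x|$. Choose a smooth function $\beta:[0,\infty)\to[0,1]$ with $\beta=1$ on $[0,1]$, $\beta=0$ on $[3,\infty)$, and $|\beta'|<1$. For $\varepsilon\ge0$, put
$$f_\varepsilon(x)=\big(b_\varepsilon(r)\,x',\ x_n\big),\qquad b_\varepsilon(r)=1+\frac{\beta(r)}{\sqrt{r^2+\varepsilon^2}},$$
excluding $x=0$ when $\varepsilon=0$. These maps are smooth and equal the identity for $r\ge3$, so they descend to the torus.

The map $f_\varepsilon$ takes the sphere of radius $r$ bijectively onto the ellipsoid with horizontal semiaxes $a_\varepsilon(r)=r\,b_\varepsilon(r)$ and vertical semiaxis $r$. Since $a_\varepsilon'\ge1-|\beta'|>0$, these ellipsoids are strictly nested. As $r\downarrow0$, they shrink to the origin if $\varepsilon>0$. If $\varepsilon=0$, they shrink to the disc
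$$\Delta=\{|x'|\le1,\ x_n=0\}.$$

With $s=|x'|^2/r^2\in[0,1]$, we compute
$$\det Df_\varepsilon=b_\varepsilon^{\,n-2}\big((1-s)\,b_\varepsilon+s\,a_\varepsilon'\big)>0 .$$
For $\varepsilon>0$, the determinant at the origin is $b_\varepsilon(0)^{n-1}>0$. Hence $f_\varepsilon$ is an orientation-preserving diffeomorphism of $M$ for $\varepsilon>0$, and $f_0$ is one from $U$ onto $M\setminus\Delta$.

Set $g_i=f_{1/i}^*e$ and $g_\infty=f_0^*e$.

**The hypotheses hold.** We have $g_i\to g_\infty$ smoothly on compact subsets of $U$, and $\mathcal H^{n-1}(S)=0$. Each $(M,g_i)$ is isometric to $(M,e)$, which gives the curvature and diameter bounds.

Let $W_j=M\setminus\{r\le1/j\}$. These sets form a connected exhaustion of $U$. The image $f_{1/i}(M\setminus W_j)$ is a solid ellipsoid with horizontal semiaxes at most $2$ and vertical semiaxis $1/j$. Its boundary is the image of the sphere of radius $2$ under a linear $1$-Lipschitz map. So, with $\omega_n$ the volume of the unit ball, for all $i$ and $j$,
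$$\operatorname{area}_{g_i}(\partial W_j)\le2^{n-1}n\omega_n,\qquad \mu_i(M\setminus W_j)\le2^{n-1}\omega_n/j .$$
This is (E).

**The conclusions fail.** Through $f_0$, the space $N$ is the completion of $M\setminus\Delta$ in its flat length metric. It is compact, because the convex box $[-4,4]^{n-1}\times(0,8)$ maps onto a dense subset of it by a $1$-Lipschitz map.

Let $p=\lim_{t\downarrow0}(0,t)\in N$. A curve in $M\setminus\Delta$ of length less than $1/2$ that starts near $p$ cannot reach $\{x_n=0\}$. So the ball of radius $1/2$ about $p$ is the Euclidean half-ball $\{|x|<1/2,\ x_n\ge0\}$. All its points have positive density, so it lies in $N'$. Its $\mathcal H^n$-measure is half that of a ball of radius $1/2$ in $(M,e)$. Thus neither $N$ nor $N'$ is isometric to $(M,e)$.

Compact metric spaces at Gromov–Hausdorff distance zero are isometric [BBI, §7.3]. So are precompact integral current spaces at intrinsic flat distance zero [SW, Theorem 3.27]. Hence $d_{GH}((M,d_i),N)$ and $d_{\mathcal F}((M,g_i),N')$ are positive constants, independent of $i$. $\blacksquare$

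In this example $g_\infty$ is unbounded near $S$, and $N\setminus U$ consists of the two sides of $\Delta$. So hypotheses (a) and (b) both fail, as Theorem 2 requires.
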